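\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sing}{\mathfrak{S}}

\title{Independent periods and explicit Poisson generic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give explicit Poisson generic numbers in every integer base, which
  solves a problem of Weiss. In base ten one example is the concatenation of
  the periods of the fractions $1/(3^a7^c)$. For this number~$\alpha$, the
  sequence $10^n\alpha \bmod 1$ also has Poissonian correlations of all
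  orders. No explicit number was known to have this property even for pair
  correlations. Both results follow from a theorem on shuffles of independent
  words. A second Poisson generic number is obtained from the fractions with
  prime denominator.
\end{abstract}

\section{Introduction and statement of results}

Normality of an infinite word over $b$ symbols is a law of large numbers:
each word of a fixed length~$k$ occurs with frequency~$b^{-k}$.
Borel~\cite{Borel} proved that it holds almost everywhere, and
Champernowne~\cite{Champernowne} later found an example that anyone can write
down. Rudnick proposed the corresponding law of rare events. An infinite word
is \emph{$\lambda$-Poisson generic} if, for each~$i$, the proportion of the
words of length~$k$ that occur exactly $i$ times among its first
$\lambda b^k$ positions tends to $e^{-\lambda}\lambda^i/i!$. It is
\emph{Poisson generic} if this holds for every $\lambda>0$.

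Peres and Weiss proved that almost all words are Poisson generic, that such
words are normal, and that Champernowne's word is not one of
them~\cite{Weiss,ABM}. The problem of giving an explicit example goes back
to~\cite{Weiss} and is recorded in~\cite{BSH}. There are two partial answers.
\'Alvarez, Becher and Mereb~\cite{ABM} made the metric proof effective and
deduced that computable examples exist. Becher and Sac Himelfarb~\cite{BSH}
constructed a $\lambda$-Poisson generic word for one prescribed value
of~$\lambda$, with the restriction $\lambda\le\log 2$ in base~$2$.

A parallel problem concerns the sequence $b^n\alpha \bmod 1$. Rudnick and
Zaharescu~\cite{RZ} showed that it has Poissonian correlations of all orders
for almost every~$\alpha$. The search for an explicit~$\alpha$ has, to our
knowledge, given only negative results. Already the pair correlations fail to
be Poissonian for the numbers of Champernowne~\cite{PS}, of
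Stoneham~\cite{LS} and of Levin~\cite{BCM}. Explicit sequences with Poissonian
correlations of all orders are known~\cite{LT}, but they are not of this form.

We solve both problems. Our first theorem resembles a principle of \'Alvarez, Becher
and Carton~\cite{ABC}: the independence of individual words shows up as the
randomness of their shuffles. They proved that two normal words are
finite-state independent exactly when all their finite-state shuffles are
normal; see~\cite{Pulari} for efficient constructions of such pairs. We consider
words of logarithmic length instead of words of fixed length. This
requires new definitions, and the number of shuffled words has to be infinite.

Roughly, finite words $u_1,u_2,\ldots$ are \emph{independent} if the
occurrences of a long random word in different~$u_j$ are almost independent
events. A shuffle of them is \emph{fair} if it seldom switches from one word to
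another and it puts each word close to the place where it would end in the
concatenation. The precise definitions are in Section~\ref{sec:notions}.

\begin{theorem}[Shuffling Theorem]\label{thm:shuffle}
  Let $x$ be a fair shuffle of independent words over $\{0,\ldots,b-1\}$, and
  let $\alpha$ be the real number with expansion $0.x$ in base~$b$. Then
  \begin{enumerate}\itemsep0cm
  \item the word $x$ is Poisson generic;
  \item the sequence $b^n\alpha\bmod 1$ has exponentially distributed gaps;
  \item the sequence $b^n\alpha\bmod 1$ has Poissonian correlations of all
    orders.
  \end{enumerate}
\end{theorem}

This is a deterministic counterpart of the classical fact that a superposition
of many sparse independent point processes is close to a Poisson
process~\cite{Grigelionis}. The main point is that independent words are
supplied by long division. If $q$ is coprime to~$b$, the expansion of a
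fraction $a/q$ in $(0,1)$ is purely periodic. Its \emph{period} is the shortest
word~$u$ such that $a/q=0.uuu\cdots$.

\begin{theorem}\label{thm:explicit}
  Let $b\ge2$ and let $p$ and $p'$ be distinct odd primes that do not
  divide~$b$. Let $q_1<q_2<\cdots$ be the integers greater than~$1$ of the
  form $p^a{p'}^{c}$ with $a,c\ge0$. The periods of $1/q_1,1/q_2,\ldots$ in
  base~$b$ are independent and their concatenation is a fair shuffle. Hence it
  satisfies the three conclusions of Theorem~\ref{thm:shuffle}.
\end{theorem}

For $b=10$, $p=3$ and $p'=7$ the denominators are $3,7,9,21,27,49,\ldots$ and
the number is
\begin{displaymath}
  0.\,3\;142857\;1\;047619\;037\;020408163265\cdots
\end{displaymath}
The proof is elementary. The definition involves no search, and the $n$-th
digit can be computed in time polynomial in $\log n$. Periods of fractions were
used by Stoneham~\cite{Stoneham} to build normal numbers, and their digits were
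studied by Korobov~\cite{Korobov}. What we add is the independence of different
periods.

Our second example uses all prime denominators. For a prime $q$ that does not
divide~$b$, multiplication by~$b$ splits the nonzero residues modulo~$q$ into
cycles. Let $v_q$ be the concatenation of the periods of $a/q$, where $a$ runs
in increasing order through the least elements of these cycles. The word $v_q$
has length $q-1$.

\begin{theorem}\label{thm:primes}
  For every $b\ge2$, the concatenation of the words $v_q$ in increasing order
  of~$q$ satisfies conclusions 1 and 2 of Theorem~\ref{thm:shuffle}.
\end{theorem}

In base ten this number is
\begin{displaymath}
  0.\,3\;6\;142857\;09\;18\;27\;36\;45\;076923\;153846\cdots
\end{displaymath}
Here we establish independence only on average over the denominators, using a
theorem on linear forms in primes. Xiong and Zaharescu~\cite{XZ} proved that
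the fractions with prime denominator have Poissonian pair correlations. Our
proof determines their whole local limit law.

Section~\ref{sec:primary} fixes the notation and defines the statistics that we
study. Section~\ref{sec:notions} introduces independence and fair shuffles.
Theorems~\ref{thm:shuffle}, \ref{thm:explicit} and~\ref{thm:primes} are proved
in Sections~\ref{sec:proof}, \ref{sec:explicit} and~\ref{sec:primes}, in this
order. Section~\ref{sec:open} lists some questions that remain.

\section{Primary definitions}\label{sec:primary}

Fix $b\ge2$ and the alphabet $A=\{0,\ldots,b-1\}$. The first position of a word
is~$1$, and $x[i..j]$ is the factor of~$x$ between positions $i$ and~$j$. We
write $|u|$ for the length of a word and $|I|$ for the length of an interval.
All intervals are bounded and have positive length. Let $\T=\R/\Z$, with
Lebesgue measure~$\mu$. For $y\in\T$, the set $y+I/N$ is an arc of~$\T$. An
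infinite word~$x$ determines the points
\begin{displaymath}
  \xi_n=0.x[n]x[n+1]x[n+2]\cdots\in\T \qquad (n\ge1).
\end{displaymath}
If $\alpha=0.x$ then $\xi_n=b^{n-1}\alpha\bmod1$.

\subsection{Poisson genericity}

We work with the stronger, point process form of Poisson genericity. The form
given in the introduction is the case $m=1$, $J_1=(0,\lambda]$.

\begin{definition}
  An infinite word $x$ is \emph{Poisson generic} if, for all pairwise disjoint
  intervals $J_1,\ldots,J_m\subset(0,\infty)$ and for $w$ uniformly distributed
  in~$A^k$, the variables
  \begin{displaymath}
    \#\{n : n/b^k\in J_i,\ x[n..n+k-1]=w\}\qquad(1\le i\le m)
  \end{displaymath}
  converge jointly in law, as $k\to\infty$, to independent Poisson variables
  with means~$|J_i|$.
\end{definition}

\subsection{Correlations and gaps}

\begin{definition}
  The sequence $(\xi_n)$ has \emph{Poissonian correlations of order} $r\ge2$
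  if, for all intervals $I_2,\ldots,I_r$,
  \begin{displaymath}
    \frac1N\,\#\bigl\{\text{distinct } n_1,\ldots,n_r\le N :
      \xi_{n_i}\in\xi_{n_1}+I_i/N \text{ for } 2\le i\le r\bigr\}
    \longrightarrow |I_2|\cdots|I_r|.
  \end{displaymath}
  The points $\xi_1,\ldots,\xi_N$ cut $\T$ into $N$ arcs, possibly of length
  zero. The sequence has \emph{exponentially distributed gaps} if, for each
  $s>0$, the proportion of these arcs that are longer than $s/N$ tends
  to~$e^{-s}$.
\end{definition}

\subsection{Counting in boxes}

A \emph{box} is a product $B=J\times I$ of two intervals with
$J\subset(0,\infty)$. Its area is $|B|=|J||I|$. We say that a position~$n$
\emph{falls in} $B$, at scale~$N$ and at the point $y\in\T$, if $n/N\in J$ and
$\xi_n\in y+I/N$. For boxes $B_1,\ldots,B_r$ let
\begin{displaymath}
  Z_N(B_1,\ldots,B_r)(y)=
  \#\{\text{distinct } n_1,\ldots,n_r : n_i \text{ falls in } B_i
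      \text{ for each } i\}.
\end{displaymath}
These are random variables on $(\T,\mu)$. In particular, $Z_N(B)$ is the number
of positions that fall in~$B$.

\begin{definition}
  The word $x$ has \emph{Poisson moments} if, for all $r\ge1$ and all boxes
  $B_1,\ldots,B_r$,
  \begin{equation}\label{eq:moments}
    \lim_{N\to\infty}\int Z_N(B_1,\ldots,B_r)\,d\mu=|B_1|\cdots|B_r|.
  \end{equation}
  It is \emph{locally Poisson} if, for all pairwise disjoint boxes
  $B_1,\ldots,B_m$, the variables $Z_N(B_i)$ converge jointly in law to
  independent Poisson variables with means~$|B_i|$.
\end{definition}

\section{Independence, shuffling and fairness}\label{sec:notions}

Let $u_1,u_2,\ldots$ be nonempty finite words and put
$N_j=|u_1|+\cdots+|u_j|$.

\subsection{Independence}

The $i$-th \emph{cyclic point} of a finite word~$u$ is the point
$0.vvv\cdots$ of~$\T$, where $v$ is the rotation of~$u$ that starts at
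position~$i$. For a scale~$N$ and an interval~$I$, let
\begin{displaymath}
  E_j(I)=\{y\in\T : \text{some cyclic point of $u_j$ lies in } y+I/N\},
  \qquad m_j(I)=\frac{|u_j||I|}{N}.
\end{displaymath}
If the cyclic points of $u_j$ are more than $|I|/N$ apart, and $N>|I|$, then
$\mu(E_j(I))=m_j(I)$.

\begin{definition}\label{def:independent}
  The words $u_1,u_2,\ldots$ are \emph{independent} if the following two
  conditions hold for every $T>0$.
  \begin{itemize}
  \item[(I1)] For each $s>0$, for all large $N$ and all $j$ with $N_j\le TN$,
    the $|u_j|$ cyclic points of~$u_j$ are at mutual distances greater
    than~$s/N$.
  \item[(I2)] For all intervals $I_1,\ldots,I_r$,
    \begin{displaymath}
      \lim_{N\to\infty}\sum_{j_1,\ldots,j_r}
      \Bigl|\mu\Bigl(\bigcap_{i=1}^rE_{j_i}(I_i)\Bigr)
            -\prod_{i=1}^r m_{j_i}(I_i)\Bigr|=0,
    \end{displaymath}
    where the sum is over distinct indices with $N_{j_i}\le TN$.
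  \end{itemize}
\end{definition}

\subsection{Shuffling and fairness}

An infinite word $x$ is a \emph{shuffle} of $u_1,u_2,\ldots$ if its positions
are partitioned into sets $P_1,P_2,\ldots$ such that the symbols at the
positions in~$P_j$, read from left to right, spell~$u_j$. A position~$n$ is a
\emph{switch} if $n$ and $n+1$ belong to different sets of the partition.

\begin{definition}\label{def:fair}
  The shuffle is \emph{fair} if
  \begin{itemize}\itemsep0cm
  \item[(F1)] both $(\min P_j)/N_j$ and $(\max P_j)/N_j$ tend to~$1$ as
    $j\to\infty$, and
  \item[(F2)] there are at most $N^{o(1)}$ switches among the first $N$
    positions.
  \end{itemize}
\end{definition}

By (F1), no single word takes a positive share of a long prefix. The term has
a different meaning in~\cite{ABC}, where it refers to frequencies of states.
The concatenation $u_1u_2\cdots$ satisfies (F1) exactly when $|u_j|/N_j\to0$.

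\section{Proof of the Shuffling Theorem}\label{sec:proof}

Theorem~\ref{thm:shuffle} is the combination of
Propositions~\ref{pro:moments}, \ref{pro:correlations} and~\ref{pro:generic}.

\subsection{From independence to moments}

\begin{proposition}\label{pro:moments}
  A fair shuffle of independent words has Poisson moments.
\end{proposition}

\begin{proof}
  If position $n$ of the shuffle carries the $i$-th symbol of~$u_j$, let
  $\eta_n$ be the $i$-th cyclic point of~$u_j$. Define $Z'_N$ like $Z_N$, with
  $\eta_n$ in place of~$\xi_n$. We first prove~\eqref{eq:moments} for~$Z'_N$.

  Let $B_i=J_i\times I_i$ with $J_i\subset(0,T]$. By (F1), for large $N$ every
  set $P_j$ that meets $[1,TN]$ has $N_j\le2TN$, and these sets have diameter
  $o(N)$ uniformly in~$j$. Let $\mathcal J_i^-$ be the set of $j$ such that
  $P_j\subset NJ_i$, and let $\mathcal J_i^+$ be the set of $j$ such that $P_j$
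  meets~$NJ_i$. If $j\in\mathcal J_i^+\setminus\mathcal J_i^-$, then $P_j$ lies
  within $o(N)$ of an endpoint of~$NJ_i$. Hence, for both signs,
  \begin{equation}\label{eq:shares}
    \sum_{j\in\mathcal J_i^\pm}m_j(I_i)\to|B_i|
    \qquad\text{and}\qquad
    \max_{j\in\mathcal J_i^\pm}m_j(I_i)\to0 .
  \end{equation}
  By (I1), for large $N$ the positions of a tuple counted by
  $Z'_N(B_1,\ldots,B_r)$ come from different words, and each word has at most
  one position that falls in a given~$B_i$. Therefore
  $\int Z'_N(B_1,\ldots,B_r)\,d\mu$ lies between the two sums
  \begin{displaymath}
    \sum_{\substack{j_i\in\mathcal J_i^\pm\\ \text{distinct}}}
    \mu\bigl(E_{j_1}(I_1)\cap\cdots\cap E_{j_r}(I_r)\bigr).
  \end{displaymath}
  By (I2) we may replace each term by $\prod_i m_{j_i}(I_i)$. By the second
  limit in~\eqref{eq:shares} we may then drop the requirement that the indices
  be distinct. By the first one, both sums tend to $\prod_i|B_i|$. This
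  proves~\eqref{eq:moments} for~$Z'_N$. In particular, for each box~$B$, each
  moment of $Z'_N(B)$ is bounded as $N\to\infty$.

  We now return to $Z_N$. Let $k=\lceil2\log_bN\rceil$ and call a position
  $n\le TN$ \emph{exceptional} if one of $n,\ldots,n+k-1$ is a switch. By (F2),
  the number $e_N$ of exceptional positions is at most $N^{o(1)}$. For the
  other positions, the expansions defining $\xi_n$ and $\eta_n$ share their
  first $k$ digits, so the two points are within $N^{-2}$ of each other.

  Fix a small $\varepsilon\in(0,1)$. Let $B_i^+$ and $B_i^-$ be obtained from
  $B_i$ by enlarging and by shrinking $I_i$ by~$\varepsilon$ at each end. Let
  $B=(0,T]\times I$ contain all the~$B_i^+$. Let $X$ be the set of $y$ such
  that $y+I/N$ contains $\xi_n$ or $\eta_n$ for some exceptional~$n$. Then
  $\mu(X)\le 2e_N|I|/N$. For large $N$, outside~$X$,
  \begin{displaymath}
    Z'_N(B_1^-,\ldots,B_r^-)\le Z_N(B_1,\ldots,B_r)\le
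    Z'_N(B_1^+,\ldots,B_r^+).
  \end{displaymath}
  Everywhere, these three functions are at most $(Z'_N(B)+e_N)^r$, whose
  $L^2$ norm is at most $N^{o(1)}$. By the Cauchy--Schwarz inequality their
  integrals over~$X$ are at most $N^{-1/2+o(1)}$. Letting $N\to\infty$ and then
  $\varepsilon\to0$ gives~\eqref{eq:moments}.
\end{proof}

\subsection{From moments to correlations and to the local law}

\begin{proposition}\label{pro:correlations}
  If $x$ has Poisson moments, then $x$ is locally Poisson and $(\xi_n)$ has
  Poissonian correlations of all orders.
\end{proposition}

\begin{proof}
  Let $B_1,\ldots,B_m$ be disjoint boxes. Apply~\eqref{eq:moments} to the list
  in which $B_i$ is repeated $r_i$ times. It says that the mixed factorial
  moment of order $(r_1,\ldots,r_m)$ of the variables $Z_N(B_i)$ tends to
  $\prod_i|B_i|^{r_i}$. These limits are the factorial moments of independent
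  Poisson variables. The method of moments shows that $x$ is locally Poisson.

  For $y\in\T$ let $t_n(y)\in[-N/2,N/2)$ be defined by $\xi_n=y+t_n(y)/N$.
  Consider the measure on~$\R^r$ given by
  \begin{displaymath}
    M_N(V)=\sum_{\text{distinct } n_1,\ldots,n_r\le N}
      \mu\{y:(t_{n_1}(y),\ldots,t_{n_r}(y))\in V\}.
  \end{displaymath}
  By~\eqref{eq:moments}, $M_N(V)$ tends to the volume of~$V$ when $V$ is a
  product of intervals. Hence the same holds for every bounded Jordan
  measurable set. Take
  $V=\{t: t_1\in[0,1],\ t_i-t_1\in I_i \text{ for } 2\le i\le r\}$. Its volume
  is $|I_2|\cdots|I_r|$, and for large $N$ the value $M_N(V)$ is the normalized
  count in the definition of correlations of order~$r$.
\end{proof}

\subsection{From the local law to gaps and to genericity}

The local law concerns an arc in a uniformly random place. Poisson genericity
concerns only the arcs whose endpoints are multiples of~$b^{-k}$. We pass from
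the former to the latter by averaging over translates.

\begin{proposition}\label{pro:generic}
  If $x$ is locally Poisson, then $(\xi_n)$ has exponentially distributed gaps
  and $x$ is Poisson generic.
\end{proposition}

\begin{proof}
  Let $g_1,\ldots,g_N$ be the lengths of the arcs cut out by
  $\xi_1,\ldots,\xi_N$. For $s>0$,
  \begin{displaymath}
    \sum_{i=1}^N\max(g_i-s/N,0)=\mu\{Z_N((0,1]\times[0,s))=0\}\to e^{-s}.
  \end{displaymath}
  The left side is convex in~$s$ and the limit is differentiable, so the right
  derivatives converge too. This gives $\#\{i:g_i>s/N\}/N\to e^{-s}$.

  For genericity, put $N=b^k$, fix $\delta\in(0,1)$ and let
  $G=\bigcup_{j<N}[j/N,(j+\delta)/N)$. Consider a condition on the counts in
  finitely many disjoint boxes inside $(0,T]\times[-1,1)$. Let $f_N(y)$ be its
  indicator and let $\pi$ be its probability under the limiting Poisson law. We
  claim that
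  \begin{equation}\label{eq:grid}
    \int_G f_N\,d\mu\to\delta\pi .
  \end{equation}
  Indeed, let $F_N(y)=K^{-1}\sum_{h=0}^{K-1}f_N(y+2h/N)$. The $K$ terms depend
  on disjoint boxes, so they converge jointly in law to independent variables.
  Thus $\int(F_N-\pi)^2d\mu\to\pi(1-\pi)/K$. Since $G$ is invariant under
  translation by $1/N$, the functions $f_N$ and $F_N$ have the same integral
  over~$G$. Hence $\limsup|\int_Gf_N\,d\mu-\delta\pi|\le K^{-1/2}$ for
  every~$K$, which proves the claim.

  Fix disjoint intervals $J_1,\ldots,J_m\subset(0,T]$ and integers
  $c_1,\ldots,c_m\ge0$. From now on, let $f_N$ and $\pi$ correspond to the
  condition that $Z_N(J_i\times[0,1))=c_i$ for all~$i$. A locally Poisson word
  is not eventually constant. So $w\in A^k$ occurs at position~$n$ exactly when
  $\xi_n\in[0.w,\,0.w+1/N)$, and we have to show that
  $\bar f_N=N^{-1}\sum_{j<N}f_N(j/N)$ tends to~$\pi$.

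  Let $h_N$ be the indicator of the condition that some position falls in
  $(0,T]\times[-\delta,0)$ or in $(0,T]\times[1-\delta,1)$. For
  $y\in[j/N,(j+\delta)/N)$ we have $|f_N(y)-f_N(j/N)|\le h_N(y)$. Integrating
  over~$G$,
  \begin{displaymath}
    \Bigl|\int_Gf_N\,d\mu-\delta\bar f_N\Bigr|\le\int_Gh_N\,d\mu .
  \end{displaymath}
  By~\eqref{eq:grid} for $f_N$ and for $h_N$, we get
  $\limsup|\bar f_N-\pi|\le1-e^{-2T\delta}$. Now let $\delta\to0$.
\end{proof}

\section{An explicit family of independent words}\label{sec:explicit}

Fix $b$, $p$ and $p'$ as in Theorem~\ref{thm:explicit} and let
$S=\{q_1,q_2,\ldots\}$. In this section we index by denominators. Thus $u_q$
is the period of $1/q$ and $N_q=\sum_{q'\in S,\,q'\le q}|u_{q'}|$, and we write
$E_q(I)$ and $m_q(I)$. The length of $u_q$ is the order of~$b$ modulo~$q$. Its
cyclic points are the $|u_q|$ distinct reduced fractions in the set
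\begin{displaymath}
  O_q=\{b^i/q\bmod1:i\ge0\}.
\end{displaymath}
Let $\beta=b^{(p-1)(p'-1)}$ and let $D=p^{\kappa}{p'}^{\kappa'}$ be the largest
divisor of $\beta-1$ of this form. By Fermat's theorem, $\kappa,\kappa'\ge1$.
Put $g_q=q/\gcd(q,D)$. The first lemma is classical; compare~\cite{Korobov}.

\begin{lemma}\label{lem:cosets}
  For $q\in S$, the set $O_q$ is a union of at most $D$ cosets of the subgroup
  of~$\T$ generated by $1/g_q$. In particular, $q/D\le|u_q|\le q$.
\end{lemma}

\begin{proof}
  Let $q=p^a{p'}^{c}$. Since $p$ is odd and $p^\kappa$ exactly divides
  $\beta-1$, the order of $\beta$ modulo~$p^a$ is $p^{\max(a-\kappa,0)}$. The
  same applies to~$p'$. These two orders are coprime, so the order of $\beta$
  modulo~$q$ is~$g_q$. Therefore the powers of~$\beta$ run through all the
  $g_q$ residues modulo~$q$ that are congruent to~$1$ modulo $\gcd(q,D)$. For
  $t$ coprime to~$q$, the points $t\beta^i/q$ then form the whole coset
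  of~$t/q$. So $O_q$ is a union of cosets, and there are at most $q/g_q\le D$
  of them.
\end{proof}

The next lemma is the source of independence. A translation that preserves the
sets $O_{q'}$ for several denominators $q'$ may still move~$O_q$ around.

\begin{lemma}\label{lem:translate}
  Let $h$ be a positive integer and let $F\subset\T$ be a measurable set that
  is invariant under translation by $1/h$. If $q\in S$ and $|I|/N<1/q$, then
  \begin{displaymath}
    \bigl|\mu(E_q(I)\cap F)-m_q(I)\mu(F)\bigr|
    \le D\,\frac{\gcd(h,g_q)}{h}\,\mu(F).
  \end{displaymath}
\end{lemma}

\begin{proof}
  Write $g=g_q$. Let $z_1,\ldots,z_\nu$ represent the cosets that form~$O_q$,
  so that $\nu\le D$ and $\nu g=|u_q|$. The set $E_q(I)$ is the disjoint union
  of the sets $\{y: g(z_i-y)\in gI/N \bmod 1\}$. As $t$ runs through
  $0,\ldots,h-1$, the point $gt/h$ is uniformly distributed on the subgroup
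  of~$\T$ of order $h'=h/\gcd(h,g)$. The proportion of this subgroup in any arc
  differs from the length of the arc by at most $1/h'$. Hence, for every~$y$,
  \begin{displaymath}
    \Bigl|\frac1h\sum_{t=0}^{h-1}\mathbf 1_{E_q(I)}(y+t/h)
          -\frac{\nu g|I|}{N}\Bigr|\le\frac{D}{h'} .
  \end{displaymath}
  Integrate over $F$ and use its invariance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
  Implied constants may depend on $b$, $p$, $p'$, and on the number $T$ and the
  intervals in Definition~\ref{def:independent}.

  We start with fairness. Let $q\in S$ be large. For each $a$ with $p^a\le q$,
  some integer $p^a{p'}^{c}$ lies in $(q/p',q]$. By Lemma~\ref{lem:cosets},
  $N_q\gg q\log q$. Thus $|u_q|/N_q\to0$, which gives (F1). Put
  \begin{displaymath}
    S_N=\{q\in S:N_q\le TN\}\qquad\text{and}\qquad\omega_q=q/N .
  \end{displaymath}
  Lemma~\ref{lem:cosets} and the lower bound for $N_q$ show that
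  \begin{equation}\label{eq:weights}
    \sum_{q\in S_N}\omega_q\ll1,\qquad
    \max_{q\in S_N}\omega_q\ll\frac1{\log N},\qquad
    \#S_N\ll(\log N)^2 .
  \end{equation}
  The third estimate gives (F2). The second one gives (I1), because the points
  of $O_q$ are at least $1/q$ apart.

  It remains to prove (I2). Let $I_1,\ldots,I_r$ lie in one interval of
  length~$s$, and let $N$ be so large that $q<N/s$ for all $q\in S_N$. Take $r$
  distinct elements of~$S_N$. Permuting them together with the intervals, we
  may write them as
  \begin{displaymath}
    d_i=p^{a_i}{p'}^{c_i}\qquad\text{with}\qquad a_1\le a_2\le\cdots\le a_r .
  \end{displaymath}
  We abbreviate $E_i=E_{d_i}(I_i)$, $m_i=m_{d_i}(I_i)$ and
  $\omega_i=\omega_{d_i}$. Notice that $m_i\le s\omega_i$.

  Let $i<r$ and $h=p^{\max(a_{i+1}-\kappa,0)}$. By Lemma~\ref{lem:cosets}, the
  set $E_{i+1}\cap\cdots\cap E_r$ is invariant under translation by $1/h$.
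  Moreover $\gcd(h,g_{d_i})=p^{\max(a_i-\kappa,0)}$, so that
  $\gcd(h,g_{d_i})/h\le Dp^{a_i-a_{i+1}}$. Applying Lemma~\ref{lem:translate}
  for $i=1,\ldots,r-1$ yields
  \begin{equation}\label{eq:product}
    \mu(E_1\cap\cdots\cap E_r)=m_r\prod_{i=1}^{r-1}(m_i+\theta_i)
    \qquad\text{with}\qquad|\theta_i|\le D^2p^{a_i-a_{i+1}} .
  \end{equation}

  We first deduce a bound that is valid for all tuples. Suppose that the
  intersection is not empty, and let $i<r$. Then a point of $O_{d_i}$ and a
  point of $O_{d_{i+1}}$ are within $s/N$ of each other. They are different
  points, being reduced fractions with different denominators. Hence
  \begin{displaymath}
    \operatorname{lcm}(d_i,d_{i+1})\ge N/s>d_{i+1}.
  \end{displaymath}
  So $d_i$ does not divide $d_{i+1}$, which forces $c_i>c_{i+1}$. The least
  common multiple is therefore $d_ip^{a_{i+1}-a_i}$, and we obtain
  $p^{a_i-a_{i+1}}\le s\omega_i$. By~\eqref{eq:product}, whether or not the
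  intersection is empty,
  \begin{equation}\label{eq:crude}
    \Bigl|\mu(E_1\cap\cdots\cap E_r)-\prod_im_i\Bigr|\ll\prod_i\omega_i .
  \end{equation}

  Call the tuple \emph{regular} if $\omega_i\ge(\log N)^{-3}$ for all~$i$, and
  $p^{a_{i+1}-a_i}\ge(\log N)^4$ for all $i<r$. For a regular tuple,
  $|\theta_i|\le D^2\omega_i/\log N$, so \eqref{eq:product}
  improves~\eqref{eq:crude} by a factor of $\log N$. By~\eqref{eq:weights}, the
  regular tuples contribute $O(1/\log N)$ to the sum in (I2).

  For the other tuples we use~\eqref{eq:crude}, so we need their total weight,
  the weight of a tuple being $\prod_i\omega_i$. By~\eqref{eq:weights}, the
  elements $q\in S_N$ with $\omega_q<(\log N)^{-3}$ have total weight
  $O(1/\log N)$. The elements of $S_N$ with a given exponent of~$p$ lie in a
  geometric progression of ratio~$p'$, so they too have total weight
  $O(1/\log N)$. Thus the tuples in which two exponents of~$p$ differ by less
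  than $4\log_p\log N$ have total weight $O(\log\log N/\log N)$. Altogether,
  the sum in (I2) is $O(\log\log N/\log N)$.
\end{proof}

The second prime cannot be omitted. If only powers of~$p$ are used, the cyclic
points attached to the first $N$ positions are distinct multiples of $1/q$ for
a single $q=O(N)$. The gaps are then not exponentially distributed.

\subsection{Computational complexity}

\begin{proposition}
  The $n$-th symbol of the word in Theorem~\ref{thm:explicit} can be computed
  in time polynomial in $\log n$.
\end{proposition}

\begin{proof}
  Only the $O((\log n)^2)$ elements $q\in S$ with $q=O(n)$ are relevant. By
  Lemma~\ref{lem:cosets}, $|u_q|=\nu g_q$ for the least positive $\nu\le D$
  such that $b^{\nu g_q}\equiv1\pmod q$. Sorting these denominators and adding
  the lengths, we find the $q$ and $i$ such that position~$n$ carries the
  $i$-th symbol of~$u_q$. This symbol is
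  $\lfloor b\,(b^{i-1}\bmod q)/q\rfloor$. All powers are computed modulo~$q$ by
  repeated squaring.
\end{proof}

\section{Prime denominators}\label{sec:primes}

Let $Q\to\infty$ through the integers and let $L=L(Q)$ satisfy $L\sim\log Q$.
To a box $B=J\times I$ we associate the region
\begin{displaymath}
  B^*=\{(s,t):s>0,\ s^2\in J,\ t/(2s)\in I\},
\end{displaymath}
whose area is~$|B|$. For $y\in[0,1)$ let
\begin{displaymath}
  Y_Q(B)(y)=\#\bigl\{(q,a)\in\Z^2 : q \text{ is prime and }
     \bigl(q/Q,\;Q(a-qy)/L\bigr)\in B^*\bigr\}.
\end{displaymath}
With $N=Q^2/(2L)$, the last condition says that $(q/Q)^2\in J$ and
$a/q\in y+I/N$. As before, $Y_Q(B_1,\ldots,B_r)$ counts $r$-tuples of distinct
pairs.

\begin{proposition}\label{pro:primes}
  For pairwise disjoint boxes $B_1,\ldots,B_m$, the variables $Y_Q(B_i)$
  converge jointly in law to independent Poisson variables with means~$|B_i|$.
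\end{proposition}

We use consecutive Farey fractions as a basis of~$\Z^2$, as Boca and
Zaharescu do in~\cite{BZ}. We then average a singular series in the manner of
Gallagher~\cite{Gallagher}.

\subsection{Linear forms in primes}

Fix $r\ge1$. A tuple $w=(w_1,\ldots,w_r)$ of vectors of~$\Z^2$ is
\emph{proper} if each $w_i$ is primitive and no two of them are proportional.
For any tuple~$w$ and any prime~$\ell$, let
\begin{displaymath}
  \beta_\ell(w)=(1-1/\ell)^{-r}\ell^{-2}\,
  \#\{v\in(\Z/\ell\Z)^2:w_i\cdot v\ne0 \text{ for all } i\}.
\end{displaymath}
If $w$ is proper and its vectors span $r'$ different lines modulo~$\ell$, then
$\beta_\ell(w)=(1-1/\ell)^{1-r}(1-(r'-1)/\ell)$. So, with
$\Delta(w)=\prod_{i<j}\det(w_i,w_j)$,
\begin{equation}\label{eq:local}
  \beta_\ell(w)=1+O(\ell^{-2})\ \text{ if } \ell\nmid\Delta(w),
  \qquad
  \beta_\ell(w)=1+O(\ell^{-1})\ \text{ if } \ell\mid\Delta(w),
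\end{equation}
and $\beta_\ell(w)$ can vanish only for $\ell<r$. Put
$\sing(w)=\prod_\ell\beta_\ell(w)$ if $w$ is proper, and $\sing(w)=0$
otherwise.

We need the following special case of the main theorem of~\cite{Bienvenu}. That
theorem extends the work of Green, Tao and Ziegler~\cite{GT,GTZ} to
coefficients of polylogarithmic size. Here $\Lambda$ is the von Mangoldt
function.

\begin{theorem}[Bienvenu]\label{thm:bienvenu}
  Fix $r\ge1$ and $C>0$. Let $w$ be a proper tuple with $\sing(w)\ne0$ and
  $|w_i|\le(\log Q)^C$. Let $K\subset[0,Q]^2$ be a square of side at least
  $Q/(\log Q)^C$ on which all the forms $v\mapsto w_i\cdot v$ are positive.
  Then, as $Q\to\infty$, uniformly in $w$ and~$K$,
  \begin{displaymath}
    \sum_{v\in K\cap\Z^2}\ \prod_{i=1}^r\Lambda(w_i\cdot v)
    =(1+o(1))\,\sing(w)\operatorname{area}(K).
  \end{displaymath}
\end{theorem}

\subsection{Averaging the singular series}

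Fix $\varepsilon,\sigma\in(0,1/2)$ and boxes $B_1,\ldots,B_r$, not necessarily
disjoint, such that $\varepsilon\le s\le1/\varepsilon$ on each~$B_i^*$. Implied
constants may depend on these data. Let
\begin{displaymath}
  \Omega=\{(\gamma,\delta,u):\sigma\le\gamma,\delta\le1<\gamma+\delta,\
  0\le u<1\},\qquad
  d\nu=\frac{d\gamma\,d\delta\,du}{\gamma\delta}.
\end{displaymath}
For $\omega=(\gamma,\delta,u)\in\Omega$ we attach to each vector $(m,n)\in\Z^2$
the coordinates $(s,t)$ given by
\begin{equation}\label{eq:coordinates}
  s=m\gamma+n\delta,\qquad Lt=-\frac{mu}{\delta}+\frac{n(1-u)}{\gamma}.
\end{equation}
Let $W_i(\omega)$ be the set of vectors with $(s,t)\in B_i^*$, and let
$W(\omega)=W_1(\omega)\times\cdots\times W_r(\omega)$. The map
$(m,n)\mapsto(s,Lt)$ has determinant~$1$ and bounded entries. So $W_i(\omega)$
consists of $O(L)$ vectors, each of norm $O(L)$. The formula
\begin{displaymath}
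  \rho(f)=L^{-r}\int_\Omega\ \sum_{w\in W(\omega)}f(w)\,d\nu(\omega)
\end{displaymath}
defines a measure $\rho$ on tuples, of total mass $O(1)$.

\begin{lemma}\label{lem:singular}
  As $Q\to\infty$, we have
  $\rho(\sing)\to(6/\pi^2)\,\nu(\Omega)\,|B_1|\cdots|B_r|$.
\end{lemma}

\begin{proof}
  Fix a large $z$ and let $\sing_z=\prod_{\ell\le z}\beta_\ell$. Then
  $\sing_z\ll(\log z)^r$, and $\sing_z(w)$ depends only on $w$ modulo
  $M=\prod_{\ell\le z}\ell$. If $v\ne0$ modulo~$\ell$, a uniformly random
  tuple has all $w_i\cdot v\ne0$ with probability $(1-1/\ell)^r$. Hence the
  mean of $\sing_z$ over the tuples modulo~$M$ is
  $\prod_{\ell\le z}(1-\ell^{-2})$.

  Fix $\omega$ with $\gamma/\delta$ irrational, and a residue class of $(m,n)$
  modulo~$M$. Inverting~\eqref{eq:coordinates} gives $t=n/(\gamma L)+O(1/L)$
  for bounded~$s$. For each~$n$, the values of $s$ form an arithmetic
  progression of difference $M\gamma$. By Weyl's theorem its position modulo
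  $M\gamma$ is equidistributed as $n$ varies in its class. So $W_i(\omega)$
  contains $(1+o(1))L|B_i|/M^2$ vectors of the given class. By bounded
  convergence,
  \begin{displaymath}
    \rho(\sing_z)\to\nu(\Omega)\,|B_1|\cdots|B_r|\prod_{\ell\le z}(1-\ell^{-2}).
  \end{displaymath}
  It is now enough to prove that
  \begin{equation}\label{eq:tail}
    \limsup_{Q\to\infty}\rho(|\sing-\sing_z|)\ll(\log z)^rz^{-1/2}.
  \end{equation}

  Consider first the tuples that are not proper and have $\sing_z(w)\ne0$.
  Since $s>0$, two proportional primitive vectors in such a tuple are equal.
  The tuples with two equal vectors have mass $O(1/L)$. In the remaining ones,
  $w_i=\ell w'$ for some~$i$ and some prime $\ell>z$. Then
  $0<|w'|\ll L/\ell$ and $|w'\cdot(\gamma,\delta)|\ll1/\ell$. For a given~$w'$,
  the last inequality holds on a set of $\omega$ of measure
  $O(1/(\ell|w'|))$. Summing over $w'$ gives mass $O(\ell^{-2})$, and summing
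  over~$\ell$ gives mass $O(1/z)$. This is acceptable for~\eqref{eq:tail}.

  Next, for $i<j$ and $e\ge1$, the proper tuples with $e\mid\det(w_i,w_j)$ have
  mass $O(1/e)$. To see this, fix $\omega$ and~$w_i$. The determinant is
  nonzero and, computed in the coordinates $(s,Lt)$, it is $O(L)$. So it has
  $O(L/e)$ possible values. Each value determines $w_j$ up to an integer
  multiple of~$w_i$. Adding $w_i$ increases $s$ by at least~$\varepsilon$, so
  only $O(1)$ multiples are possible.

  Finally, by~\eqref{eq:local}, a proper tuple satisfies
  \begin{displaymath}
    \Bigl|\prod_{\ell>z}\beta_\ell(w)-1\Bigr|
    \ll\frac1z+\sum_{i<j}\biggl(
       \prod_{\substack{\ell>z\\ \ell\mid\det(w_i,w_j)}}
       \Bigl(1+\frac{C}{\ell}\Bigr)-1\biggr)
    \ll\frac1z+\sum_{i<j}\ \sum_{\substack{e>z\\ e\mid\det(w_i,w_j)}}e^{-1/2}
  \end{displaymath}
  for a constant $C$ that depends only on~$r$. The integral of the right side
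  over the proper tuples is $\ll1/z+\sum_{e>z}e^{-3/2}\ll z^{-1/2}$. This
  proves~\eqref{eq:tail}.
\end{proof}

\subsection{From fractions to words}

\begin{proof}[Proof of Proposition~\ref{pro:primes}]
  By the prime number theorem, the mean of $Y_Q(B)$ tends to~$|B|$. Removing
  boxes of arbitrarily small area, we may therefore assume that
  $\varepsilon\le s\le1/\varepsilon$ on all the regions involved. We compute
  moments for an arbitrary list $B_1,\ldots,B_r$ of such boxes.

  Each $y\in[0,1)$ satisfies $a'/c\le y<a''/d$ for two consecutive Farey
  fractions of order~$Q$. We have $a''c-a'd=1$, and each pair of coprime
  integers with $1\le c,d\le Q<c+d$ arises exactly once. Write
  $y=a'/c+u/(cd)$ and $\omega=(c/Q,d/Q,u)$, and let $H$ be the set of $y$ with
  $\omega\in\Omega$. Since coprime pairs have density $6/\pi^2$, we have
  $\mu(H)\to(6/\pi^2)\nu(\Omega)$. This limit tends to~$1$ as $\sigma\to0$,
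  because $\int_0^1-\log(1-\gamma)\,d\gamma/\gamma=\pi^2/6$.

  Each $(q,a)\in\Z^2$ is uniquely $m(c,a')+n(d,a'')$. Since $a'-cy=-u/d$ and
  $a''-dy=(1-u)/c$, the point $(q/Q,Q(a-qy)/L)$ is given
  by~\eqref{eq:coordinates}. Let $R_{w,u}$ be the set of $(\gamma,\delta)$ such
  that $\omega=(\gamma,\delta,u)\in\Omega$ and $w\in W(\omega)$. Then
  \begin{equation}\label{eq:farey}
    \int_HY_Q(B_1,\ldots,B_r)\,d\mu=\int_0^1\sum_w\
    \sum_{\substack{(c,d)\in QR_{w,u}\\ \gcd(c,d)=1}}
    \frac{\mathbf 1[\text{all } w_i\cdot(c,d) \text{ are prime}]}{cd}\,du .
  \end{equation}
  There are $O(L^{2r})$ relevant tuples, and all the primes here are at
  least~$\varepsilon Q$. So for large~$Q$ only proper tuples with
  $\sing(w)\ne0$ contribute. If $\gcd(c,d)>1$ and $w_1\cdot(c,d)$ is prime, this
  prime divides both $c$ and~$d$. That happens for $O(Q)$ pairs, so dropping
  the coprimality condition changes~\eqref{eq:farey} by~$o(1)$.

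  Divide $[0,1]^2$ into $h^2$ equal squares, where $h=\lceil L^{2r+1}\rceil$.
  The boundary of $R_{w,u}$ lies on $O(1)$ algebraic curves of bounded degree,
  so it meets $O(h)$ squares. These squares contribute $O(L^{2r}/h)=o(1)$
  to~\eqref{eq:farey}. They also contribute $o(1)$ to $\rho(\sing)$, since
  $\sing(w)\ll L$ by~\eqref{eq:local}. To each square inside $R_{w,u}$, dilated
  by~$Q$, we apply Theorem~\ref{thm:bienvenu}. On such a square, $1/(cd)$ is
  constant up to a factor $1+o(1)$, and each prime value has logarithm
  $(1+o(1))L$. Higher prime powers occur at only $O(Q^{3/2})$ points for each
  tuple and are negligible. We obtain
  \begin{displaymath}
    \int_HY_Q(B_1,\ldots,B_r)\,d\mu=(1+o(1))\,\rho(\sing)+o(1).
  \end{displaymath}
  By Lemma~\ref{lem:singular}, the mean of $Y_Q(B_1,\ldots,B_r)$ conditioned
  on~$H$ tends to $\prod_i|B_i|$. The method of moments gives the required
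  limit law conditioned on~$H$. Letting $\sigma\to0$ removes the conditioning.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
  By Proposition~\ref{pro:generic}, it suffices to show that the word is
  locally Poisson. Given $N$, let $Q=\lfloor\sqrt{N\log N}\rfloor$ and
  $L=Q^2/(2N)$, so that $L\sim\log Q$. By Proposition~\ref{pro:primes}, we only
  need that $\mu\{Z_N(B)\ne Y_Q(B)\}\to0$ for each box $B=J\times I$. Observe
  that any set of $o(N)$ positions or fractions affects these counts only on a
  set of measure~$o(1)$.

  Let $\eta_n$ be the cyclic point attached to position~$n$ in the period that
  contains it. As $n$ runs through the positions of~$v_q$, the point $\eta_n$
  takes each of the values $1/q,\ldots,(q-1)/q$ once. By the prime number
  theorem, only primes $q=O(Q)$ are relevant, and these positions satisfy
  $n/N=(q/Q)^2+o(1)$ uniformly. So the conditions $n/N\in J$ and
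  $(q/Q)^2\in J$ disagree for $o(N)$ positions. The fractions $a/q$ with
  $q\mid a$ or $q\mid b$, which correspond to no position, number
  $O(Q)=o(N)$ modulo~$1$.

  Let $k=\lceil2\log_bN\rceil$. A prime modulo which $b$ has order at most
  $L^2$ divides $\prod_{1\le e\le L^2}(b^e-1)$. There are $O(L^4)$ such primes,
  and they account for $O(QL^4)=o(N)$ positions. For the other primes, only a
  proportion $O(k/L^2)=o(1)$ of the positions are among the last $k$ of their
  period. At all remaining positions, $\xi_n$ is within $N^{-2}$ of~$\eta_n$.
  The set of $y$ for which an endpoint of $y+I/N$ lies between one such pair of
  points has measure $O(1/N)$. Hence $\mu\{Z_N(B)\ne Y_Q(B)\}\to0$.
\end{proof}

\section{Open problems}\label{sec:open}

Several questions are left by this work.
\begin{enumerate}
\item Prove that the number in Theorem~\ref{thm:primes} has Poissonian
  correlations of all orders. Our argument discards sets of small measure,
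  which is harmless for convergence in law but not for moments.
\item Decide whether the concatenation of the periods of the fractions $1/q$
  alone, with $q$ prime, is Poisson generic.
\item Find an explicit Poisson generic number whose discrepancy is
  $(\log N)^{O(1)}/N$, as is the case for Levin's normal number.
\item Find an explicit number that is Poisson generic in two multiplicatively
  independent bases.
\end{enumerate}

\end{document}
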